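\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathcal{F}}

\title{Short proofs for higher Fourier interpolation on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $l\in\{6,10,14,\dots\}$ and $k\geq 0$, and let $f$ be a superposition of planar Gaussians $e^{\pi i\tau|x|^2}$ over a compact set on which $\Im\tau$ and $\Im(-1/\tau)$ exceed $\sin(\pi/l)$. Talebizadeh Sardari recovered $f$ from the $k$-th derivatives of $f$ and $\FF(f)$ in the variable $u=|x|^2$ at the points $u=n/\cos(\pi/l)$. We derive his formula by replacing $\zeta^m$ with $\zeta^{|m|}$ in an ordinary Fourier series.

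He also proved the conjecture of Cohn, Kumar, Miller, Radchenko and Viazovska that a radial Schwartz function is not determined by the values and derivatives of $f$ and $\FF(f)$ on the hexagonal lattice. We derive this theorem from a linear recurrence, the triangle inequality and an orthogonal projection.
\end{abstract}
\maketitle

\section{Introduction}
For a radial Schwartz function $f$ on $\R^2$, put
\[
\FF(f)(\xi):=\int_{\R^2}f(x)e^{2\pi i\langle x,\xi\rangle}dx,\qquad f^{\varepsilon}:=f+\varepsilon\FF(f),\qquad \varepsilon=\pm1.
\]
We regard radial functions as functions of $u=|x|^2$, and $f^{(j)}$ denotes the $j$-th derivative in $u$. For $\tau$ in the upper half-plane $\HH$, the Fourier transform interchanges
\begin{equation}\label{gauss}
e^{\pi i\tau u}\qquad\text{and}\qquad \frac{i}{\tau}e^{-\pi iu/\tau}.
\end{equation}

The subject of Fourier interpolation began with the formula of Radchenko and Viazovska~\cite{RV}, which recovers an even Schwartz function on the line from the values that it and its transform take at the points $\sqrt n$. Cohn, Kumar, Miller, Radchenko and Viazovska~\cite{CKMRV} found formulas in dimensions $8$ and $24$ whose data are values and first derivatives on the $E_8$ and Leech lattices. They predicted that the hexagonal lattice has no such formula.

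\begin{conjecture}[{\cite[Conjecture 7.5]{CKMRV}}]\label{conj}
A real radial Schwartz function $f$ on $\R^2$ cannot in general be recovered from the values of $f$, $f'$, $\FF(f)$ and $\FF(f)'$ at the nonzero points $u=\frac{2}{\sqrt3}(X^2+XY+Y^2)$, where $X,Y\in\Z$.
\end{conjecture}

The paper~\cite{Sardari} of Talebizadeh Sardari has two principal results: an interpolation formula with derivatives of arbitrary order, and a proof of Conjecture~\ref{conj}. We give short proofs of both, in the generality in which they are stated there. The two proofs are independent, and neither uses a result of~\cite{Sardari}. Apart from textbook analysis, we quote only the existence of Hecke's Hauptmodul.

\subsection{The formula with higher derivatives}
Let $l\geq6$ with $l\equiv2 \bmod 4$, and set
\[
\lambda:=2\cos\frac{\pi}{l},\qquad s:=\sin\frac{\pi}{l},\qquad q:=e^{2\pi i\tau/\lambda},\qquad
D:=\{\tau:\Im\tau>s,\ \Im(-1/\tau)>s\}.
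\]
Let $C$ be the arc of the unit circle that runs from $w_1:=-\lambda/2+is$ through $i$ to $w_2:=\lambda/2+is$. The Hecke group $\Gamma$ is generated by $\tau\mapsto\tau+\lambda$ and $S:\tau\mapsto-1/\tau$. For $r\in\Z$ we write
\[
(h|_rS)(\tau):=(i/\tau)^rh(-1/\tau).
\]
A weakly holomorphic form of weight $r$ and multiplier $\varepsilon$ is a holomorphic function $h$ on $\HH$ of period $\lambda$, meromorphic at $q=0$, with $h|_rS=\varepsilon h$. Those holomorphic at $q=0$ form the space $M_r^{\varepsilon}(\Gamma)$.

Fix $k\geq0$ and $\varepsilon$, and let $d:=\dim M_{2k+1}^{-\varepsilon}(\Gamma)$. For each $n\geq d$ there is exactly one weakly holomorphic form of weight $1-2k$ and multiplier $\varepsilon$ with
\begin{equation}\label{phin}
\phi_n=q^{-n}+O(q^{1-d});
\end{equation}
see Lemma~\ref{forms}. The basis functions of~\cite{Sardari} are
\[
a_n(u):=\frac1\lambda\int_C\phi_n(z)g_u(z)\,dz,\qquad\text{where}\quad g_u(z):=\frac{e^{\pi izu}}{(\pi iz)^k}.
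\]

\begin{theorem}[{\cite[Theorem 1.4]{Sardari}}]\label{formula}
Let $f=\int e^{\pi i\tau u}d\mu(\tau)$, where $\mu$ is a complex measure of finite variation with compact support in $D$. Then for all $u\geq0$
\[
f^{\varepsilon}(u)=\sum_{n\geq d}a_n(u)\,(f^{\varepsilon})^{(k)}\Big(\frac{2n}{\lambda}\Big),
\]
and the series converges absolutely.
\end{theorem}

The proof is in section~\ref{integral}.

\subsection{The hexagonal lattice}
Write $u_n:=2n/\sqrt3$. The next theorem implies Conjecture~\ref{conj}.

\begin{theorem}[{\cite[Theorem 1.7]{Sardari}}]\label{hex}
The real radial Schwartz functions $f$ on $\R^2$ that satisfy
\[
f(u_n)=f'(u_n)=\FF(f)(u_n)=\FF(f)'(u_n)=0
\]
for all $n=X^2+XY+Y^2$, with $X,Y\in\Z$, form a space of infinite dimension.
\end{theorem}

As in~\cite{Sardari}, we deduce it from a statement about periodic sets.

\begin{theorem}\label{periodic}
Let $A\subset\Z$ be a union of $r\geq 1$ residue classes modulo $L$, where $r/L<1/\sqrt3$. There is $N=N(A)\geq0$ with the following property. For every $a\in A$ with $a>N$, every $b\in\{0,1\}$ and $\varepsilon=\pm1$, some real radial Schwartz function $f$ satisfies $\FF(f)=\varepsilon f$ and
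\[
f^{(j)}(u_n)=\delta_{n,a}\delta_{j,b}\qquad(n\in A,\ n>N,\ j=0,1).
\]
\end{theorem}

Both are proved in section~\ref{zeros}, which can be read first. The corresponding intermediate result \cite[Theorem 1.8]{Sardari} is stated with $r/L<0.001$ and $N=100$. Our range of densities is larger, but our $N$ depends on $A$ and we do not claim the value $100$. The size of $N$ plays no part in Theorem~\ref{hex}.

\subsection{Methods and earlier proofs}
Following~\cite{RV}, Theorem~\ref{formula} reduces to a functional equation for the series $\sum a_nq^n$. In~\cite{Sardari} this equation is obtained by the kernel method of~\cite{DIT,RV}. One builds dual bases in weights $1-2k$ and $2k+1$, evaluates their generating function in two variables, bounds its coefficients, and moves a contour across its poles. The cohomological approach of Gerbelli-Gauthier and Venkatesh~\cite{GV} to the theorem of~\cite{RV} avoids the kernel, but it does not identify the basis functions.

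We use instead the coordinate $\zeta$ in which the Hauptmodul is $\zeta+1/\zeta$. The arc $C$ becomes the unit circle and $S$ becomes $\zeta\mapsto1/\zeta$. The functional equation then asks for a power series with the same symmetric part as a given Fourier series $\sum c_m\zeta^m$, and $\sum c_m\zeta^{|m|}$ is such a series. This gives the same modular integral as in~\cite{Sardari}, with no generating function identity, valence formula or coefficient estimate.

The proof of Theorem~\ref{hex} in~\cite{Sardari} starts from sums of twelve Gaussians attached to an elliptic element of order $6$, and from a sieve that covers the values of $X^2+XY+Y^2$ by a very thin periodic set. It averages these sums over a horizontal segment. The measure is found by combining a Vandermonde inversion, trigonometric densities, a separation argument and a weak$^*$ limit. We keep from that proof the periodic cover, the segment and the use of duality.

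Kulikov, Nazarov and Sodin~\cite{KNS} and Adve~\cite{Adve} proved general non-uniqueness theorems for simple zeros, by constructing approximate interpolating functions and correcting them iteratively. Closest to our setting is the planar packing certificate of OpenAI~\cite[Sections 2 and 3]{OpenAI}. It uses the six classes modulo $12$ that we use, and the observation that the Fourier transform improves the decay of Gaussians on a low segment. It builds cardinal functions from a product of sines, computes their spectral measures, and shows that the resulting infinite system is a compact perturbation of the identity. Theorem~\ref{hex} is quoted there rather than reproved, although it can be deduced from those facts.

Our argument constructs no approximate interpolating functions and inverts no operator. It needs one lower bound for finite exponential sums, Lemma~\ref{recur}. This is an inequality of Ingham's type~\cite{Ingham}, which for a periodic set follows from a linear recurrence. That such a bound survives a small perturbation is the classical stability principle of Paley and Wiener~\cite{PW}.

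\section{Modular forms in the disc coordinate}
\subsection{The Hauptmodul}
Let $\Omega:=\{\tau\in\HH:|\Re\tau|\leq\lambda/2,\ |\tau|>1\}$ and $C^\circ:=C\setminus\{w_1,w_2\}$. We quote the following, after an affine change of normalization.

\begin{theorem}[Hecke~\cite{Hecke}; see {\cite[Chapter 5]{BK}}]\label{hecke}
There is a holomorphic $\Gamma$-invariant function $J$ on $\HH$, with a simple pole at $q=0$, that induces a bijection $\Gamma\backslash\HH\to\CC$. It maps each half of $C$ homeomorphically onto $[-2,2]$, with $J(i)=2$ and $J(w_1)=J(w_2)=-2$, and it omits $[-2,2]$ on $\Omega$. The order $\nu(z)$ of the zero of $J-J(z)$ at $z$ is $2$ on $\Gamma i$, is $l$ on $\Gamma w_1$, and is $1$ elsewhere.
\end{theorem}

All zeros of $J^2-4$ have even order. Hence the equation
\[
\zeta+1/\zeta=J
\]
has exactly two holomorphic solutions on $\HH$, and they are reciprocal. Neither has modulus $1$ anywhere on the connected set $\Omega\cup\{\Im\tau>1\}$. Let $\zeta$ be the one with $|\zeta|<1$ there. This condition shows that $\zeta$ has period $\lambda$ and a simple zero at $q=0$.

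From $J\mp2=(\zeta\mp1)^2/\zeta$ we see that $\zeta-1$ vanishes exactly on $\Gamma i$, to order $1$, and that $\zeta+1$ vanishes exactly on $\Gamma w_1$, to order $l/2$. Since $J'=\zeta'(1-\zeta^{-2})$, the derivative $\zeta'$ vanishes exactly on $\Gamma w_1$, to the even order $l/2-1$. The solution $\zeta(-1/\tau)$ has derivative $-\zeta'(i)\neq\zeta'(i)$ at $i$, so
\begin{equation}\label{inv}
\zeta(-1/\tau)=1/\zeta(\tau).
\end{equation}
Thus $\zeta$ maps the two halves of $C$ onto the two halves of the unit circle, and maps $C^\circ$ bijectively onto the circle without $-1$. The orientation is positive, because $\Omega$ lies to the left of $C$.

As the zeros of $\zeta'$ have even order, there is a holomorphic function $\theta=1+O(q)$ on $\HH$ with
\begin{equation}\label{theta}
\frac{1}{2\pi i}\frac{d\zeta}{\zeta}=\frac1\lambda\theta^2\,d\tau.
\end{equation}
Equation~\eqref{inv} gives $\theta|_1S=\pm\theta$, and the sign is $+$ since $\theta(i)\neq0$.

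\subsection{Forms of weight $1-2k$}
Define
\[
\phi:=\theta^{1-2k}\Big(\frac{1-\zeta}{1+\zeta}\Big)^{(1-\varepsilon)/2}(J+2)^{d_0},
\]
where $d_0$ is the integer for which $0\leq\ord_{w_1}\phi<l$. The product of the first two factors has order at most $(l-2)/4$ at $w_1$, so $d_0\geq0$. The function $\phi$ has weight $1-2k$, multiplier $\varepsilon$ and order $-d_0$ at $q=0$. Moreover,
\begin{equation}\label{minimal}
0\leq\ord_z\phi<\nu(z)\qquad(z\in\HH).
\end{equation}

\begin{lemma}\label{forms}
The weakly holomorphic forms of weight $1-2k$ and multiplier $\varepsilon$ are the products $\phi\,Q(J)$ with $Q$ a polynomial, and $d_0=d$. In particular the forms~\eqref{phin} exist and are unique.
\end{lemma}
\begin{proof}
The quotient of such a form by $\phi$ is $\Gamma$-invariant and meromorphic, also at $q=0$. It is therefore a rational function $Q$ of $J$. A pole of $Q$ at $J(z)$ would give $Q(J)$ a pole of order at least $\nu(z)$ at $z$, which \eqref{minimal} excludes.

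Since $\ord_zJ'=\nu(z)-1$, the form $J'/\phi$ also satisfies~\eqref{minimal}. It has weight $2k+1$, multiplier $-\varepsilon$ and order $d_0-1$ at $q=0$. By the same argument $M_{2k+1}^{-\varepsilon}(\Gamma)$ consists of the products $(J'/\phi)Q(J)$ with $\deg Q<d_0$, so $d=d_0$. The last assertion follows because $\phi J^m$ has order exactly $-d-m$ at $q=0$.
\end{proof}

\section{The basis functions}
From now on $|S$ means $|_{2k+1}S$. By~\eqref{gauss} and direct differentiation,
\begin{equation}\label{gu}
\FF(g_u(\tau))=(g_u|S)(\tau),\qquad \partial_u^kg_u(\tau)\big|_{u=2n/\lambda}=q^n,
\end{equation}
where $\FF$ acts in the variable $x$. The next lemma is not needed for Theorem~\ref{formula}, but it explains the definition of $a_n$.

\begin{lemma}
For $m,n\geq d$, the function $a_n$ is a radial Schwartz function with $\FF(a_n)=\varepsilon a_n$ and $a_n^{(k)}(2m/\lambda)=\delta_{m,n}$.
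\end{lemma}
\begin{proof}
It is a superposition of Gaussians over the compact set $C\subset\HH$, so it is Schwartz. The substitution $z\mapsto-1/z$ gives $\int_Ch|_2S\,dz=\int_Ch\,dz$. With $h=\phi_ng_u$ this says that $\varepsilon\FF(a_n)=a_n$. Finally, $a_n^{(k)}(2m/\lambda)$ is the constant term of $\phi_nq^m$, because $w_2=w_1+\lambda$.
\end{proof}

\section{The modular integral}\label{integral}
In this section $g$ is any holomorphic function on $\HH$. We solve the equation
\begin{equation}\label{fe}
F+\varepsilon F|S=g+\varepsilon g|S
\end{equation}
with a power series $F$ in $q$.

\subsection{Folding a Fourier series}
Let $\psi:=\theta^2/\phi$. Then $\psi|S=\varepsilon\psi$ and $\psi=O(q^d)$, and the poles of $\psi$ lie in $\Gamma i\cup\Gamma w_1$, where $|\zeta|=1$. On the open set $\{|\zeta|<1\}$, which contains $\Omega$, define
\begin{equation}\label{defF}
F:=\psi\sum_{m\in\Z}c_m\zeta^{|m|},\qquad\text{where}\quad c_m:=\frac1\lambda\int_Cg\,\phi\,\zeta^{-m}\,dz.
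\end{equation}
The $c_m$ are bounded, so $F$ is holomorphic there.

\begin{lemma}\label{fold}
The function $F$ continues holomorphically across every point of $C^\circ$, and satisfies~\eqref{fe} on $C^\circ$.
\end{lemma}
\begin{proof}
Define $B$ on the unit circle by $B(\zeta(z))=g(z)/\psi(z)$ for $z\in C^\circ$. As $\theta$ and $\zeta'$ have no zeros on $C^\circ$, the function $B$ is analytic away from $-1$. By~\eqref{theta}, it is integrable and its Fourier coefficients are the $c_m$.

The Cauchy integral $\frac1{2\pi i}\oint B(\xi)(\xi-\omega)^{-1}d\xi$ equals $B_+(\omega)$ inside the circle and $-B_-(\omega)$ outside, where
\[
B_+(\omega):=\sum_{m\geq0}c_m\omega^m,\qquad B_-(\omega):=\sum_{m<0}c_m\omega^m.
\]
Near a point of the circle other than $-1$, indenting the contour outwards continues $B_+$, and indenting it inwards continues $B_-$. Cauchy's formula then gives $B_++B_-=B$. So $H(\omega):=B_+(\omega)+B_-(1/\omega)=\sum c_m\omega^{|m|}$ continues across each such point, and on the circle
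\begin{equation}\label{sym}
H(\omega)+H(1/\omega)=B(\omega)+B(1/\omega).
\end{equation}

We have $F=\psi H(\zeta)$. The only possible pole of $\psi$ on $C^\circ$ is a simple pole at $i$. If it is present, then $B(1)=0$, and $H(1)=0$ by~\eqref{sym}. Hence $F$ is holomorphic along $C^\circ$. Finally, $\varepsilon F|S=\psi H(1/\zeta)$ and $\varepsilon g|S=\psi B(1/\zeta)$ by~\eqref{inv}, so \eqref{fe} is \eqref{sym} multiplied by $\psi$.
\end{proof}

\begin{lemma}\label{coeff}
For $\Im\tau>1$ we have $F=\sum_{n\geq d}b_nq^n$, where $b_n=\frac1\lambda\int_C\phi_ng\,dz$.
\end{lemma}
\begin{proof}
The function $F$ is periodic and $O(q^d)$. By~\eqref{phin}, its $n$-th coefficient $b_n$ is the constant term of $F\phi_n$. By Lemma~\ref{forms} we can write $\phi_n=\phi\sum_mp_m\zeta^{-m}$, a finite sum with $p_m=p_{-m}$. Then
\[
F\phi_n=\theta^2\Big(\sum_mc_m\zeta^{|m|}\Big)\Big(\sum_mp_m\zeta^{-m}\Big).
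\]
By~\eqref{theta}, the constant term of $\theta^2\zeta^j$ is $\delta_{j,0}$. Therefore $b_n=\sum c_mp_{|m|}=\sum c_mp_m=\frac1\lambda\int_C\phi_ng\,dz$.
\end{proof}

\subsection{Radius of convergence}
\begin{proposition}\label{conv}
The series $\sum_{n\geq d}b_nq^n$ converges for $\Im\tau>s$, and its sum satisfies~\eqref{fe} on $D$.
\end{proposition}
\begin{proof}
Let $\Im\tau>y$ be the largest half-plane of convergence, so that $y\leq1$, and let $\tilde F$ be the sum. Continuation along vertical lines shows that $\tilde F=F$ at the points of $\Omega\cup C^\circ$ in this half-plane.

Suppose that $y>s$. The set $D_y:=\{\Im\tau>y,\ \Im(-1/\tau)>y\}$ is convex, and contains $i$ unless it is empty. So $\tilde F$ satisfies~\eqref{fe} on $D_y$, by Lemma~\ref{fold} and the identity theorem. Take any $p$ with $\Im p=y$ and $|\Re p|\leq\lambda/2$.

If $|p|\geq1$, then $p\in\Omega\cup C^\circ$, and $F$ continues $\tilde F$ to a neighbourhood of $p$. If $|p|<1$, then $\Im(-1/p)=y/|p|^2>y$, and $g+\varepsilon g|S-\varepsilon\tilde F|S$ does so. Thus the power series has no singular point on its circle of convergence, which is impossible.

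Hence $y\leq s$, and the identity theorem gives~\eqref{fe} on $D=D_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Take $g=g_u$, so that $b_n=a_n(u)$. Proposition~\ref{conv} gives
\[
g_u+\varepsilon g_u|S=\sum_{n\geq d}a_n(u)\,(q^n+\varepsilon q^n|S),
\]
with absolute and uniform convergence on compact subsets of $D$. Integrate against $(\pi i\tau)^kd\mu(\tau)$. By~\eqref{gu}, the left side becomes $f^\varepsilon(u)$, and $q^n+\varepsilon q^n|S$ becomes $(f^\varepsilon)^{(k)}(2n/\lambda)$.
\end{proof}

\section{Non-uniqueness for the hexagonal lattice}\label{zeros}
\subsection{Proof of Theorem~\ref{hex}}
We assume Theorem~\ref{periodic} for the moment. Let $n=X^2+XY+Y^2$. Then $n\equiv(X-Y)^2\not\equiv2\bmod3$. If $n$ is even, then so are $X$ and $Y$, and $n/4$ has the same form. Hence $n\not\equiv2\bmod4$ and $n\not\equiv8\bmod16$. It follows that $n$ lies in
\[
A:=\{0,1,3,4,7,9\}+12\Z,
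\]
but not in the subset $24+48\Z$ of $A$.

The density of $A$ is $1/2<1/\sqrt3$. For each $a>N$ in $24+48\Z$, let $f_a$ be the function given by Theorem~\ref{periodic} with $b=0$ and $\varepsilon=1$. These functions are linearly independent, since $f_a(u_{a'})=\delta_{a,a'}$. Every $f$ in their real span satisfies $\FF(f)=f$, and $f(u_n)=f'(u_n)=0$ for all $n=X^2+XY+Y^2>N$. The integers $0\leq n\leq N$ impose finitely many further linear conditions, which leave a space of infinite dimension. \qed

\subsection{Proof of Theorem~\ref{periodic}}
Let $\sigma:=\sqrt3\,r/L<1$, and choose $t>0$ with $\sigma^2+t^2<1$. Let
\[
I:=\{y+it:|y|\leq\sigma\},
\]
and write $\|\cdot\|$ for the norm of $L^2(I)$. For $n\in A$ and $j\in\{0,1\}$, we differentiate the two functions~\eqref{gauss} $j$ times at $u=u_n$ and multiply by $e^{\pi tu_n}$. This gives two functions of $\tau=y+it$:
\[
e_{n,j}:=(\pi i\tau)^je^{2\pi iny/\sqrt3},\qquad
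\tilde e_{n,j}:=\frac i\tau\Big(\frac{-\pi i}{\tau}\Big)^je^{\pi tu_n-\pi iu_n/\tau}.
\]

\begin{lemma}\label{recur}
There is $\eta>0$ such that every finite sum $E=\sum_{n\in A}\sum_{j=0}^1c_{n,j}e_{n,j}$ satisfies
\[
\|E\|\geq2\eta\max_{n,j}|c_{n,j}|.
\]
\end{lemma}
\begin{proof}
Regard $E$ as a function on the whole line $\Im\tau=t$, and let $T$ be the shift $E(\tau)\mapsto E(\tau+\sqrt3/L)$. The operator $(T-e^{2\pi in/L})^2$ annihilates $e_{n,0}$ and $e_{n,1}$, and it depends only on $n$ modulo $L$. So $E$ is annihilated by a fixed monic polynomial in $T$ of degree $2r$.

The segment $I$ consists of exactly $2r$ consecutive intervals of length $\sqrt3/L$. The recurrence bounds the $L^2$ norm of $E$ on each further interval in terms of its norms on the preceding $2r$. Hence the norm of $E$ on $-\sigma\leq y\leq-\sigma+2\sqrt3$ is $O(\|E\|)$, with a constant that depends only on $A$.

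Now write $E=E_0+\pi i\tau E_1$, where $E_j=\sum_nc_{n,j}e^{2\pi iny/\sqrt3}$ has period $\sqrt3$. Since
\[
E(\tau+\sqrt3)-E(\tau)=\pi i\sqrt3\,E_1(\tau),
\]
the norm of $E_1$ over a full period is $O(\|E\|)$, and then so is that of $E_0$. The $c_{n,j}$ are the Fourier coefficients of these two functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic}]
On $I$ we have $\Im(-1/\tau)\geq t/(\sigma^2+t^2)>t$. So $\|\tilde e_{n,j}\|$ decays exponentially as $n\to\infty$, and we can choose $N\geq 0$ with $\sum_{n>N}\sum_j\|\tilde e_{n,j}\|\leq\eta$. For $n\in A$ with $n>N$, put $v_{n,j}:=e_{n,j}+\varepsilon\tilde e_{n,j}$. By Lemma~\ref{recur} and the triangle inequality, all finite sums satisfy
\[
\Big\|\sum c_{n,j}v_{n,j}\Big\|\geq\eta\max|c_{n,j}|.
\]
Thus $v_{a,b}$ is at distance at least $\eta$ from the closed span of the other $v_{n,j}$. Take its component orthogonal to that span. After conjugating and rescaling, we obtain $\rho\in L^2(I)$ with
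\[
\int_I\rho\,v_{n,j}\,d\tau=e^{\pi tu_a}\delta_{n,a}\delta_{j,b}.
\]
Define
\[
f(u):=\int_I\rho(\tau)\Big(e^{\pi i\tau u}+\varepsilon\frac i\tau e^{-\pi iu/\tau}\Big)d\tau.
\]
This is a radial Schwartz function, because $\rho$ is integrable and $I$ is a compact subset of $\HH$. It satisfies $\FF(f)=\varepsilon f$ by~\eqref{gauss}, and
\[
f^{(j)}(u_n)=e^{-\pi tu_n}\int_I\rho\,v_{n,j}\,d\tau=\delta_{n,a}\delta_{j,b}\qquad(n\in A,\ n>N,\ j=0,1).
\]
On radial functions $\FF$ commutes with complex conjugation, so $\Re f$ has the same properties.
\end{proof}

\end{document}
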